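# Constrained Online Resource Allocation without Money or Priors: Optimal Regret in Every Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner allocates an indivisible resource to strategic agents for $T$ rounds under long-term constraints. She cannot charge payments, cannot audit, and does not know the value distributions. Dai, Golrezaei and Jaillet solved this problem with payments and left the money-free case open. We solve it, and determine what must take the place of money.

Let $H\le T$ be the agents' effective horizon, so that $H=T$ for patient agents. Suppose that each agent's distribution and discount factor are known to one other agent. We give a mechanism with regret $\tilde O(T/\sqrt H)$ in *every* Bayes–Nash equilibrium. This holds for every concave Lipschitz objective of mean-normalized utilities, including max-min welfare, and for Nash welfare. For utilitarian welfare the same rate is attained in some equilibrium, and no mechanism attains it in all. If the peer knows the distribution only up to error $\varepsilon$, the optimal max-min regret is $\tilde\Theta(T/\sqrt H+\varepsilon T)$. Thus patience and peer knowledge are both necessary, and together they suffice.

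## 1 Introduction

Food banks, hospital networks and shared computing clusters divide scarce resources among recipients whose needs change from day to day. These planners face budgets on transport, staff or energy. They usually cannot charge the recipients, and the recipients know more about their needs than the planner does.

Dai, Golrezaei and Jaillet (2025), henceforth DGJ, showed that payments resolve this problem. With impatient agents and smooth consumptions, their mechanism meets all constraints and has an equilibrium with $\tilde O(\sqrt T)$ welfare regret. They close by asking for a counterpart without transfers. Existing money-free mechanisms need known distributions, identical agents or audits, or else guarantee only a constant fraction of the optimum. Dai, Blanchard and Jaillet (2025) suggest that some extra instrument is probably unavoidable. This leads to our question:

> ***(Q). Can a planner with no money, no prior and no audits allocate optimally under long-term constraints?***

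The answer is yes, provided that the agents are patient and each is known to one other agent. Our guarantee holds in every equilibrium. We also show that neither condition can be dropped.

### 1.1 Overview of Our Model

We use the environment of DGJ without payments or smoothness. Values are private, consumptions are public, and the planner knows neither distribution. Discount factors may differ across agents and lie anywhere in $[1-1/H,1]$.

DGJ assume that all agents know all distributions. For our every-equilibrium results, each agent needs only one informed *peer*. We add two features to their model: the planner knows $H$ and a lower bound on mean values, and she may collect sealed messages before the first round.

### 1.2 Overview of Our Results

**Every equilibrium is near-optimal.** Without money, rescaling an agent's values does not change her incentives. We therefore measure each utility relative to the agent's mean value. For any concave Lipschitz objective of these utilities, every equilibrium of our mechanism has regret $\tilde O((K^2+d)T/\sqrt H)$, with $K$ agents and $d$ constraints (Theorem 3). For patient agents this is the rate that DGJ obtain with payments.

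**Utilitarian welfare.** Under the information assumption of DGJ, a variant has a perfect Bayesian equilibrium with regret $\tilde O(T/\sqrt H)$ against their offline benchmark (Theorem 4).

**The exact cost of impatience and ignorance.** With peers accurate to $\varepsilon$, every equilibrium has max-min regret $\tilde O(T/\sqrt H+\varepsilon T)$ for fixed $K,d$ (Corollary 6). No mechanism does better, even in its best equilibrium (Theorem 7).

Two ideas drive these results.

1. **Decoupling.** The planner runs a primal-dual algorithm on synthetic data and forces the real allocation to track it. Each agent's payoff is then pinned down from above and below, whatever the others do. The bounds hold even when the declared distributions are false.
2. **References with small stakes.** Each agent declares her distribution, and her peer confirms it. The peer's message determines only whether *that agent* is served. By decoupling, it hardly affects the peer's own payoff, so a rare lottery keeps the peer honest.

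### 1.3 Related Literature

**Allocation without Money, with Priors.** Jackson and Sonnenschein (2007) showed that quotas on reports make all equilibria asymptotically efficient. Escobar and Toikka (2013) test reports and replace those that fail by simulated ones. Csóka, Liu, Rodivilov and Teytelboym (2024) guarantee utilities by assigning externalities to agents in sequence, and Lin et al. (2026) use sampled externalities. Our tests build on these ideas. For known distributions, Balseiro, Gurkan and Sun (2019) and Blanchard and Jaillet (2024) study convergence rates. The latter obtain the worst-case rates $1/\sqrt T$ and $\sqrt{1-\gamma}$.

**Allocation without Money or Priors.** Yin, Agrawal and Zeevi (2022) obtain sublinear regret for identically distributed agents. Dai, Blanchard and Jaillet (2025) obtain constant regret using audits. Without either device, known guarantees lose a constant factor (Fikioris, Banerjee and Tardos, 2025). The best bound we know on the Pareto price of anarchy of a fair mechanism is $1.283$ (Csóka, 2025, 2026). Our max-min mechanism has asymptotic Pareto price of anarchy $1$. Csóka's guarantee needs no peer knowledge and survives collusion, whereas ours has neither property.

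**Implementation Theory.** Checking agents' reports against each other is classical (Maskin, 1999; Sjöström, 1994). Using a rare lottery over self-reports to discipline reports about others is due to Abreu and Matsushima (1992). Those results are static and assume that agents know the whole preference profile. Here values remain private in every round, and rivals can reward or punish a message through later play. Decoupling limits such reactions enough to reach the optimal rate.

**Non-Strategic Allocation.** Our simulated algorithm is a version of those of Agrawal and Devanur (2015) and Balseiro, Lu and Mirrokni (2023). The bound on its dual variables follows Li, Sun and Ye (2023).

## 2 Problem Formulation

**Notations.** We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ is the $\ell_\infty$ norm. The notation $\tilde O$ hides logarithms and the constants $M,\rho_0$ defined below.

### 2.1 Values, Consumptions and Utilities

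There are $K\ge2$ agents. In round $t$, agent $i$ privately observes $v_{t,i}\sim\mathcal V_i$ on $[0,1]$, independently across agents and rounds. Public consumption vectors $c_t=(c_{t,i})_{i\in[K]}$, with $c_{t,i}\in[0,1]^d$, are i.i.d. over rounds with law $\mathcal C$ and independent of the values.

The planner picks $i_t\in\{0\}\cup[K]$, where $0$ forfeits the resource and has zero value and consumption. She must ensure $\sum_t c_{t,i_t}\le T\rho$ on every path, where $\rho\in(0,1]^d$. Let $\rho_0=\min_j\rho_j$. Agent $i$ maximizes $\mathbb E\sum_t\gamma_i^{t-1}v_{t,i}\mathbf 1[i_t=i]$.

**Assumption 1.** The planner knows $M\geq 1$ and an integer $2\le H\le T$ such that $\mu_i:=\mathbb E v_{t,i}\ge1/M$ and $\gamma_i\in[1-1/H,1]$ for all $i$.

We split time into $N=T/H$ blocks of length $H$. If $H$ does not divide $T$, use $\lceil T/H\rceil$ equal shorter blocks and idle in the fewer than $\lceil T/H\rceil$ leftover rounds. This changes only constants.

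Write $w_{t,i}=v_{t,i}/\mu_i=f_i(q_{t,i})$. Here $f_i:(0,1]\to[0,M]$ is the quantile function and the *rank* $q_{t,i}$ is uniform. The agent observes her rank, using private randomness to split atoms.

### 2.2 Information and Equilibrium

The instance $I=((\mathcal V_i,\gamma_i)_i,\mathcal C)$ and the agents' signals are drawn from an arbitrary common prior, which the planner does not know. Agent $i$'s signal includes $(\mathcal V_i,\gamma_i)$. Given $I$, values and consumptions are independent of the signals. Under *complete information*, as in DGJ, the prior is a point mass.

**Assumption 2 (Peers).** Each agent $i$ has a peer $\pi(i)\ne i$, known to the planner. One of the following holds.

- *Exact knowledge.* The signal of $\pi(i)$ includes $(\mathcal V_i,\gamma_i)$.
- *$\varepsilon$-knowledge.* It includes a distribution $\hat{\mathcal V}_i$ on $[0,1]$ that is within Wasserstein-1 distance $\varepsilon$ of $\mathcal V_i$ with probability at least $1-1/H$. The planner knows $\varepsilon$.

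The planner may collect sealed messages in a round $0$, before any value is drawn. In later rounds the agents report simultaneously. An *equilibrium* is a possibly mixed strategy profile in which each agent maximizes her expected utility given her signal. Every perfect Bayesian equilibrium (PBE) is an equilibrium.

### 2.3 Planner's Regret

Let $\mathcal U\subseteq[0,M]^K$ be the set of vectors $(\mathbb E[w_i\mathbf 1[i\text{ is chosen}]])_i$ over all one-round randomized rules that see values and consumptions and consume at most $\rho$ in expectation. For a strategy profile, put
$$u_i(I)=\frac1T\,\mathbb E\Big[\sum_t w_{t,i}\mathbf 1[i_t=i]\ \Big|\ I\Big].$$
Averaging over rounds shows that $u(I)\in\mathcal U$ for every feasible allocation, even an offline one. For an objective $\Phi:[0,M]^K\to\mathbb R$, define
$$\mathrm{OPT}=\max_{u\in\mathcal U}\Phi(u),\qquad \mathfrak R^\Phi=T\,\mathbb E\big[\mathrm{OPT}-\Phi(u(I))\big].$$
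We call $\Phi$ *admissible* if it is concave and $1$-Lipschitz for $\|\cdot\|$. Max-min welfare is $\min_iu_i$, and Nash welfare is $\prod_iu_i^{1/K}$. *Utilitarian regret* is the expected gap between the best feasible offline total value and $\sum_tv_{t,i_t}$.

## 3 Allocation Design: Tracking a Simulated Primal-Dual Run

### 3.1 Challenge: Rivals Can Reward and Punish

A patient agent can move future prices through her reports. She can also change a rival's payoff by timing her requests or correlating them with others. We must bound both effects, including for agents whose declared distributions are false. A guaranteed minimum payoff is not enough for our purpose, since it does not limit bribes.

### 3.2 Algorithmic Design

Let $Y=\{0,M/H,2M/H,\dots,M\}$. We describe agent $i$ by her *option curve*
$$\sigma_i^*(y)=\mathbb E\max\{w_{t,i},\gamma_iy\}\in[0,M],\qquad y\in Y.$$
Given a *claim* $b_i\in[0,M]^Y$ about this curve, define
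$$L_i(a)=\min_{y\in Y}\{b_i(y)-(1-a)y\},\qquad g_i(r)=H\Big[L_i\big(\tfrac{H-r+1}{H}\big)-L_i\big(\tfrac{H-r}{H}\big)\Big],\quad r\in[H].$$
The function $L_i$ is concave with slopes in $[0,M]$. Hence $g_i$ is nondecreasing with values in $[0,M]$. It is the claimed value at rank $r/H$. Set
$$\eta=H^{-1/2},\qquad \Lambda=\frac{2(M+d)}{\rho_0}+\sqrt d,\qquad D_0=\sqrt{2H\log(2H(KH+d))},$$
$$D=K(D_0+1),\qquad\Delta=M(D+3),\qquad\theta=\frac{\Lambda\sqrt H+D}{\rho_0H},\qquad\rho'=(1-\theta)\rho.$$
We assume $\theta\le1/2$ in this section.

**Algorithm 1 (Tracking).** The input is an admissible $\Phi$, the claims, and a set of *suspended* agents. Each block starts with $\beta_1=0$, $\lambda_1=0$, all scores zero and no agent *frozen*. In round $t=1,\dots,H$ of the block:

1. **Rule.** For $r\in[H]^K$, let $A_t(r)$ maximize $\beta_{t,i}g_i(r_i)-\lambda_t\cdot c_{t,i}$ over $i\in\{0\}\cup[K]$. Option $0$ has value $0$, and ties go to the smallest index. Write $x_{t,i}(r)=\mathbf 1[A_t(r)=i]$.

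2. **Allocation.** The agents report $r_t\in[H]^K$. The planner then draws $s_t$ uniformly from $[H]^K$ and publishes $r_t,s_t$. Let $\tilde r_{t,i}=s_{t,i}$ if $i$ is frozen, and $\tilde r_{t,i}=r_{t,i}$ otherwise. Allocate to $A_t(\tilde r_t)$, or forfeit if that agent is suspended.

3. **Tests.** The test functions are the $d$ coordinates of $r\mapsto c_{t,A_t(r)}$ and, for $i\in[K]$ and $k\in[H]$,
$$G_t^{i,k}(r)=P_k\,x_{t,i}(k,r_{-i})+\mathbf 1[r_i\ge k]\big(x_{t,i}(r)-x_{t,i}(k,r_{-i})\big),\qquad P_k=\tfrac{H-k+1}{H}.$$
For each test $G$, add $G_t(\tilde r_{t,\le j},s_{t,>j})-G_t(\tilde r_{t,<j},s_{t,\ge j})$ to agent $j$'s score for that test. Freeze $j$ for the rest of the block once one of her scores exceeds $D_0$ in absolute value.

4. **Dual update.** Put $\tilde w_{t,i}=g_i(s_{t,i})x_{t,i}(s_t)$. Choose $z_t\in[0,M]^K$ to maximize $\Phi(z)-\beta_t\cdot z$. Let $\beta_{t+1}$ be the Euclidean projection of $\beta_t-\eta(\tilde w_t-z_t)$ onto the unit $\ell_1$ ball. Let $\lambda_{t+1}=[\lambda_t+\eta(c_{t,A_t(s_t)}-\rho')]_+$.

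Each $x_{t,i}$ is nondecreasing in $r_i$. If $\beta_{t,i}<0$ it is identically zero. It follows that all tests take values in $[0,1]$. A round requires polynomial time and one concave maximization.

### 3.3 Guarantee: Decoupling and Efficiency

The rules $A_t$ never depend on the real reports. Define the *shadow share*
$$S_{t,i}=\mathbb E\big[f_i(q_i)\,x_{t,i}(\lceil Hq\rceil)\big],$$
where $q$ is an independent uniform vector of ranks. It depends only on the instance, the claims and the position $t$ in the block. Agent $i$ is *truthful* if she reports $\lceil Hq_{t,i}\rceil$.

**Lemma 1 (Decoupling).** *Each block consumes at most $H\rho$ on every path. Condition on the instance, on arbitrary claims and on everything before the block. For every unsuspended agent $i$, every $n\le H$ and all strategies,*
$$\mathbb E\sum_{t\le n}w_{t,i}\mathbf 1[i_t=i]\le\sum_{t\le n}S_{t,i}+\Delta.$$
*If $i$ is truthful, the left side is at least $\sum_{t\le n}S_{t,i}-\Delta$, whatever the others do.*

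**Lemma 2 (Efficiency of the Simulation).** *Suppose $\|b_i-\sigma_i^*\|\le e$ for all $i$. Let $R=\sqrt H(1+KM^2+d)/2$ and $\bar S_n=\frac1n\sum_{t\le n}S_t$. For every $n\le H$,*
$$\Phi(\bar S_n)\ge\mathrm{OPT}-4e-10M/H-\theta M-R/n.$$

*Proof sketch.* The scores telescope, so each test has nearly the same sum on real and synthetic reports. The test $G^{i,k}$ is the expected rent plus the Myerson (1981) payment of an agent with value $\mathbf 1[\text{rank}\ge k]$. It bounds that agent's expected gain under any report. Every value function is a nonnegative combination of such thresholds, which gives Lemma 1. Lemma 2 follows from online gradient descent. Appendix B has both proofs.

## 4 Incentive Design: Surveys, References and Claims

### 4.1 Challenge: The Peer Is Also a Competitor

It remains to obtain correct claims. If a peer's report shaped the allocation rule, she could gain a constant fraction of $T$ by distorting it. A reward large enough to deter her would waste a constant fraction of the resource. We therefore give the peer no influence on the rule.

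### 4.2 Algorithmic Design

Messages lie in $Z^Y$. Under exact knowledge, take $Z=[0,M]$ and $\tau=0$. Under $\varepsilon$-knowledge, take $Z=Y$ and $\tau=2M^2\varepsilon+2M/H$.

Let $m=\lfloor\rho_0H\rfloor$ and $p=16K\Delta/m$. The *prize* is the resource in the first $m$ rounds of every block. If $\theta>1/2$ or $p>1/6$, the planner allocates nothing. In that case $\sqrt H=\tilde O(K^2+d)$ and our bounds are trivial.

**Algorithm 2 (Peer-Referenced Allocation).** In round $0$, three sealed messages about each agent $i$ are sent simultaneously. Agent $i$ sends a *survey* $\sigma_i$ and a *claim* $b_i$. Her peer sends a *reference* $\nu_i$. We say that $i$ *passes* if $\|b_i-\nu_i\|\le6\tau$. The planner then draws and announces one branch.

- **Main branch (probability $1-3p$).** Publish the claims, suspend the agents who do not pass, and run Algorithm 1.
- **Survey branch for $i$ (probability $p/K$).** Draw $y\in Y$ and $\zeta\in[0,M]$ uniformly. If $\sigma_i(y)<\zeta$, give $i$ the round-1 resource with probability $\zeta/M$. Otherwise announce $y$. After seeing $v_{1,i}$, she chooses between the round-1 resource with probability $1/M$ and the round-2 resource with probability $y/M$.
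- **Reference branch for $i$ (probability $p/K$).** Give $\pi(i)$ the prize if $\|\nu_i-\sigma_i\|\le2\tau$.
- **Claim branch for $i$ (probability $p/K$).** Give $i$ the prize if she passes.

Nothing else is allocated in the last three kinds of branch. The survey branch is an in-kind version of the method of Becker, DeGroot and Marschak (1964).

### 4.3 Guarantee: Efficiency in Every Equilibrium

**Theorem 3 (Main Theorem).** *Assume exact knowledge and let $\Phi$ be admissible. Algorithm 2 has the following properties.*

1. **Efficiency.** *Every equilibrium has $\mathfrak R^\Phi=\tilde O\big((K^2+d)\,T/\sqrt H\big)$.*
2. **Feasibility.** *All constraints hold on every path, under all strategies.*
3. **Existence.** *Under complete information, a PBE exists.*

*Proof sketch.* An agent's survey affects her payoff only in her own survey branch, where truth is uniquely optimal. A reference changes the peer's payoff in the main branch by at most $2\Delta$ per block, by Lemma 1. The expected prize is worth at least $4\Delta$ per block, so references match the surveys. A false claim then earns nothing, so claims are true. Lemmas 1 and 2 now give the regret bound. The proof is in Appendix A.1.

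The same mechanism recovers the guarantee of DGJ without payments.

**Theorem 4 (Utilitarian Welfare).** *Under complete information, a feasible variant of Algorithm 2 has a PBE with utilitarian regret $\tilde O\big(K(K^2+d)\,T/\sqrt H\big)$.*

## 5 Extensions: Imperfect Peers and Multiple Units

With imperfect peers, an agent may shade her claim and risk suspension. Her gain depends on how far near-optimal utility vectors can be from the optimum.

Let $\omega$ be concave and nondecreasing, with $\omega(0)=0$. We say that $\Phi$ has *modulus* $\omega$ if every instance has a maximizer $u^*$ such that $\|u-u^*\|\le\omega(\mathrm{OPT}-\Phi(u))$ for all $u\in\mathcal U$.

**Theorem 5 ($\varepsilon$-Knowledge).** *Let $\Phi$ be admissible with modulus $\omega$, and put $\xi=\varepsilon+(K+d)/\sqrt H$. Under $\varepsilon$-knowledge, Algorithm 2 is feasible, and every equilibrium has $\mathfrak R^\Phi=\tilde O\big(KT(\xi+\omega(\xi))\big)$. An equilibrium exists whenever the prior and all distributions have finite support.*

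**Corollary 6.** *Fix $K$ and $d$. For a suitable $\Phi$, every equilibrium of Algorithm 2 has the following regret.*

| Objective | Exact knowledge | $\varepsilon$-knowledge |
|---|---|---|
| Max-min welfare | $\tilde O(T/\sqrt H)$ | $\tilde O(T/\sqrt H+\varepsilon T)$ |
| Nash welfare | $\tilde O(T/\sqrt H)$ | $\tilde O(TH^{-1/4}+\sqrt\varepsilon\,T)$ |

By the Dvoretzky–Kiefer–Wolfowitz inequality, a peer holding $H$ samples has $\varepsilon=\tilde O(H^{-1/2})$. So samples suffice for the optimal max-min rate.

The optimal max-min value is at least $\rho_0/K$. Hence, as $H\to\infty$ and $\varepsilon\to0$, no feasible allocation improves all agents by a fixed factor above $1$.

**Multiple units.** Suppose each round has a public downward-closed family of winner sets containing the singletons, drawn i.i.d. with the consumptions. Rescale so that every set consumes at most $1$ per constraint. Let $A_t$ maximize the sum over the winners, with ties broken by a fixed order that lists subsets first. This rule is still monotone. Our proofs use only that it is a monotone maximizer, so Theorems 3–5 carry over.

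## 6 Lower Bounds: Patience and Peer Knowledge Are Necessary

**Theorem 7.** *Let $K=M=2$, with zero consumptions. Consider any mechanism without payments or audits.*

1. *There is a complete-information instance with $\gamma_i=1-1/H$ in which every equilibrium has max-min, Nash and utilitarian regret at least $T/\big(144\sqrt{H\log(9H)}\big)$.*
2. *For $\varepsilon\le1/2$, there is a prior with $\varepsilon$-knowledge and $\gamma_i=1$ in which every equilibrium has max-min regret at least $\varepsilon T/23$.*
3. *If the mechanism does not depend on the instance and has an equilibrium on every complete-information instance, some such equilibrium has utilitarian regret at least $T/4$.*

Parts 1 and 2 hold even if the planner knows the prior. Part 1 is a version, for undiscounted regret, of a phenomenon found by Blanchard and Jaillet (2024). It shows that a fixed discount factor, as in DGJ, forces linear regret without money. Part 3 shows that Theorem 4 cannot hold for every equilibrium. The proofs are in Appendix D.

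## 7 Conclusion and Future Directions

Patience and one informed peer per agent can replace payments, priors and audits. For max-min welfare, the optimal regret is $\tilde\Theta(T/\sqrt H+\varepsilon T)$, and it can be attained in every equilibrium.

The results have limits. They concern unilateral deviations, and an agent can profit by colluding with her peer. The survey has very small stakes, so our proof needs exact best responses. We have not determined the optimal dependence on $K$ and $d$, or on $\varepsilon$ for Nash welfare. Multi-dimensional private values also remain open.

# Technical Appendices

We assume $\theta\le1/2$ and $p\le1/6$ throughout. Then $m\ge\rho_0H/2\ge1$.

We divide agent $i$'s utility by $\mu_i\sum_{\ell=0}^{N-1}\gamma_i^{\ell H}$. She knows this number, so equilibria are unchanged. In these units every payoff lies in $[0,MH]$.

Since $\gamma_i^H\ge1/4$, the prize is worth between $m/4$ and $m$. Weighted by its branch probability $p/K$, it is worth between $4\Delta$ and $16\Delta$.

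Let $h_i=\mathbf 1[i\text{ passes}]$ and $S_i^\gamma=\sum_{t\le H}\gamma_i^{t-1}S_{t,i}$. A discounted sum over a block is a convex combination of its prefix sums. The weights are $\gamma_i^{n-1}-\gamma_i^n$ for $n<H$, and $\gamma_i^{H-1}\ge1/4$ for $n=H$. Thus, given the instance and all round-0 information, Lemma 1 bounds agent $i$'s expected payoff in the main branch:
$$\text{at most }h_iS_i^\gamma+\Delta\text{ always},\qquad\text{at least }h_iS_i^\gamma-\Delta\text{ if she is truthful}.\tag{1}$$

## A Proofs of the Main Theorems

### A.1 Proof of Theorem 3

The main branch is feasible by Lemma 1. A prize consumes at most $m\le\rho_0H$ per block. A survey branch consumes at most $1\le\rho_0T$.

In any equilibrium, Lemma 8 gives $b_i=\nu_i=\sigma_i^*$ almost surely. So no agent is suspended. Lemma 9, and Lemma 2 with $e=0$, yield
$$\mathfrak R^\Phi/T\le\frac{10M+R+9K\Delta}{H}+\theta M+3pM=\tilde O\Big(\frac{K^2+d}{\sqrt H}\Big).$$
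Existence is Lemma 10. ∎

### A.2 Proof of Theorem 4

Add a coordinate in $[1/M,1]$ to each of the three messages about $i$. Its truthful value is $\mu_i$. The comparisons between messages include this coordinate, and the survey branch ignores it. Run Algorithm 1 with the admissible objective $\Phi(u)=\frac1K\sum_i\hat\mu_iu_i$, where $\hat\mu_i$ is the claimed mean.

Lemma 1 holds for every $\Phi$. So Lemma 10 gives a PBE in which all round-0 messages are truthful. In that PBE the calculation in A.1 applies. The expected offline optimum is at most $KT\cdot\mathrm{OPT}$, so utilitarian regret is at most $K\mathfrak R^\Phi$. ∎

### A.3 Proof of Theorem 5

Feasibility is as in A.1. With finite supports, integrate out $\zeta$ and treat ranks as private randomization. The game is then finite, so it has an equilibrium. Now fix any equilibrium.

**Step 1: Accurate claims give nearly the same shares.** Suppose all claims are within $11\tau$ of the truth. By (3) in Appendix B, $\bar S_n$ is attained by a one-round rule with expected consumption at most $(1+\Lambda\sqrt H/(n\rho_0))\rho$. Thinning this rule gives a point of $\mathcal U$ within $M\Lambda\sqrt H/(n\rho_0)$ of $\bar S_n$. Put
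$$B=R+M\Lambda\sqrt H/\rho_0,\qquad x_0=44\tau+10M/H+\theta M.$$
Lemma 2 and the modulus give $\|\bar S_n-u^*\|\le B/n+\omega(x_0+B/n)$.

Let $x=x_0+B/H$ and $\chi=x+\omega(x)$. Concavity gives $n\,\omega(x_0+B/n)\le H\omega(x)$. Hence
$$\Big\|\sum_{t\le n}S_t-nu^*\Big\|\le H\chi\quad\text{for all }n\le H.$$
It follows that $|S_i^\gamma-u_i^*\sum_{t\le H}\gamma_i^{t-1}|\le H\chi$.

**Step 2: Suspensions cost little.** Let $\mathcal G$ be the event that all references are within $5\tau$ of the truth and all claims are within $11\tau$. Lemma 8 gives $\Pr(\mathcal G^c)\le33K/\sqrt H$.

Let agent $i$ deviate by claiming a point of $Z^Y$ nearest to $\sigma_i^*$ and being truthful in the main branch. On $\mathcal G$ she passes, and Step 1 applies both before and after the deviation. By (1), her gain on $\mathcal G$ in the main branch is at least
$$(1-h_i)u_i^*H/4-2H\chi-2\Delta.$$
On $\mathcal G$ she loses nothing in the other branches. Outside $\mathcal G$ she loses at most $MH$. The deviation is unprofitable and $1-3p\ge1/2$, so
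$$\mathbb E[\mathbf 1_{\mathcal G}(1-h_i)u_i^*]\le8\chi+8\Delta/H+8M\Pr(\mathcal G^c).$$

**Step 3: Final bound.** On $\mathcal G$, Lemma 2 and Step 1 give
$$\Phi\big((h_i\bar S_{H,i})_i\big)\ge\mathrm{OPT}-x-\sum_i(1-h_i)(u_i^*+\chi).$$
Outside $\mathcal G$, the gap to $\mathrm{OPT}$ is at most $M$. Lemma 9 and Step 2 now give $\mathfrak R^\Phi/T=\tilde O(K\chi+K^2/\sqrt H)$. Finally $x=\tilde O(\xi)$, and so $\chi=\tilde O(\xi+\omega(\xi))$ by concavity. ∎

### A.4 Proof of Corollary 6

**Max-min welfare.** Let $\alpha^*=\max_{u\in\mathcal U}\min_iu_i$ and use the admissible objective
$$\Phi(u)=(2\min_iu_i-\max_iu_i)/3.$$
Thinning shows that $\alpha^*\mathbf 1\in\mathcal U$, so $\mathrm{OPT}=\alpha^*/3$. If $u\in\mathcal U$ and $\Phi(u)\ge\mathrm{OPT}-x$, then
$$\min_iu_i\ge\alpha^*-3x,\qquad\max_iu_i\le\alpha^*+3x.$$
Thus $\omega(x)=3x$, and max-min regret is at most $3\mathfrak R^\Phi$.

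**Nash welfare.** Let $u^*$ maximize Nash welfare. Its first-order condition is $\sum_ju_j/u_j^*\le K$ for all $u\in\mathcal U$. Serving only agent $i$, with probability $\rho_0$, is feasible. Hence $u_i^*\ge\rho_0/K=:2a$.

Let $\varphi=\log$ on $[a,M]$, extended below $a$ by its second-order Taylor polynomial. Then $\Phi(u)=\frac a{2K}\sum_i\varphi(u_i)$ is admissible and is maximized at $u^*$. Since $\varphi''\le-M^{-2}$,
$$\mathrm{OPT}-\Phi(u)\ge\frac{a}{4KM^2}\|u-u^*\|^2\qquad(u\in\mathcal U).$$
So $\omega(x)=O(K\sqrt x)$.

If $\mathrm{OPT}-\Phi(u)<a^3/(4KM^2)$, then all $u_i\ge a$. The gap in Nash welfare is then at most $(2M/a)(\mathrm{OPT}-\Phi(u))$. Otherwise that gap is at most $M$. In both cases it is $O(K^4)(\mathrm{OPT}-\Phi(u))$. Apply Theorems 3 and 5. ∎

## B Analysis of the Tracking Algorithm

### B.1 Proof of Lemma 1

**Step 1: Tracking.** Score increments lie in $[-1,1]$ and vanish once the agent is frozen. So every score is at most $D_0+1$ in absolute value. The increments telescope over the agents. Hence, on every path and for every test $G$,
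$$\Big|\sum_{t\le n}\big(G_t(\tilde r_t)-G_t(s_t)\big)\Big|\le D.\tag{2}$$

**Step 2: Feasibility.** The chosen option is at least as good as option $0$, so $\lambda_t\cdot c_{t,A_t(s_t)}\le M$. Therefore
$$\|\lambda_{t+1}\|_2^2\le\|\lambda_t\|_2^2+2\eta\big(M-\rho_0\|\lambda_t\|_2/2\big)+\eta^2d.$$
The norm cannot increase when it is at least $2(M+d)/\rho_0$. One step increases it by at most $\sqrt d$. Thus $\|\lambda_t\|_2\le\Lambda$ always, and
$$\sum_{t\le n}c_{t,A_t(s_t)}\le n\rho'+\lambda_{n+1}/\eta\le n\rho'+\Lambda\sqrt H\,\mathbf 1.\tag{3}$$
By (2), real consumption is at most $H\rho'+(\Lambda\sqrt H+D)\mathbf 1\le H\rho$.

**Step 3: A truthful agent is rarely frozen.** Let $i$ be truthful. Condition on the past, $c_t$, the other reports and $s_{t,-i}$. Then $r_{t,i}$ and $s_{t,i}$ are independent and uniform. So each of her $KH+d$ scores is a martingale.

The maximal Azuma inequality and a union bound show that she is frozen with probability at most $2(KH+d)e^{-D_0^2/(2H)}=1/H$. Her expected number of frozen rounds is therefore at most $1$.

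**Step 4: Threshold values.** For $r\in[H]^K$ and $r^*,k\in[H]$, monotonicity gives
$$\mathbf 1[r^*\ge k]\,x_{t,i}(r)\le G_t^{i,k}(r)+\big(\mathbf 1[r^*\ge k]-P_k\big)x_{t,i}(k,r_{-i}).\tag{4}$$
Indeed, if $r_i\ge k$, the right side minus the left is $\mathbf 1[r^*<k]\,(x_{t,i}(r)-x_{t,i}(k,r_{-i}))$. If $r_i<k$, it is $\mathbf 1[r^*\ge k]\,(x_{t,i}(k,r_{-i})-x_{t,i}(r))$. In both cases this difference lies in $[0,1]$, and it is zero when $r_i=r^*$.

Take $r=\tilde r_t$ and $r^*=r_t^*:=\lceil Hq_{t,i}\rceil$. The last term of (4) has mean zero, because $r_t^*$ is uniform and independent of $(A_t,\tilde r_{t,-i})$. Taking instead $r=s_t$ and $r^*=s_{t,i}$ gives
$$\mathbb EG_t^{i,k}(s_t)=Q_{t,k}:=\mathbb E\big[\mathbf 1[s_{t,i}\ge k]\,x_{t,i}(s_t)\big].$$
By (2), under all strategies,
$$\mathbb E\sum_{t\le n}\mathbf 1[r_t^*\ge k]\,x_{t,i}(\tilde r_t)\le\sum_{t\le n}Q_{t,k}+D.$$
For a truthful agent, (4) is an equality in every unfrozen round. By Step 3, the left side is then at least $\sum_{t\le n}Q_{t,k}-D-1$.

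**Step 5: General values.** Put $f^+(r)=f_i(r/H)$ and $f^-(r)=f_i((r-1)/H)$, with $f_i(0)=0$. Then $f^-(r_t^*)\le w_{t,i}\le f^+(r_t^*)$, and $f^+-f^-$ has mean at most $M/H$.

Each of $f^\pm$ is a nonnegative combination of the functions $\mathbf 1[\,\cdot\ge k]$, with total weight at most $M$. Apply the upper bound of Step 4 to $f^+$ and the lower bound to $f^-$. The total error is at most $M(D+1)+M\le\Delta$. ∎

### B.2 Proof of Lemma 2

**Step 1: Claims approximate quantiles.** For $a\in[0,1]$,
$$\int_{1-a}^1f_i=\min_{y\in[0,M]}\big\{\mathbb E\max\{w_{t,i},y\}-(1-a)y\big\}.$$
The expression in braces equals $ay+\mathbb E(w_{t,i}-y)_+$, so it is $1$-Lipschitz in $y$. Also, $\sigma_i^*(y)$ is within $M/H$ of $\mathbb E\max\{w_{t,i},y\}$. Hence $L_i(a)$ is within $e+2M/H$ of the integral.

View $g_i$ as a step function on $(0,1]$. At grid points its tail integral is $L_i(a)-L_i(0)$. Therefore
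$$\sup_a\Big|\int_{1-a}^1(f_i-g_i)\Big|\le e':=2e+5M/H.$$
Every nondecreasing $X:(0,1]\to[0,1]$ is a mixture of threshold functions. Thus
$$\Big|\int(f_i-g_i)X\Big|\le e'.\tag{5}$$
In particular, $\|\mathbb E\tilde w_t-S_t\|\le e'$.

**Step 2: One round.** Let $u'$ be $1-\theta$ times a maximizer of $\Phi$ on $\mathcal U$. It is attainable with expected consumption at most $\rho'$, and $\Phi(u')\ge\mathrm{OPT}-\theta M$. Write $\tilde c_t=c_{t,A_t(s_t)}$. Conditional on the past,
$$\mathbb E[\beta_t\cdot\tilde w_t-\lambda_t\cdot\tilde c_t]\ge\mathbb E\max_i\{\beta_{t,i}f_i(q_i)-\lambda_t\cdot c_{t,i}\}-e'\ge\beta_t\cdot u'-\lambda_t\cdot\rho'-e',$$
where the maximum includes option $0$.

For the first inequality, evaluate the maximizing rule for $f$ under the values $g$. That rule is monotone, so (5) and $\|\beta_t\|_1\le1$ bound the error by $e'$. The second inequality compares with the rule attaining $u'$. The choice of $z_t$ now gives
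$$\mathbb E\big[\Phi(z_t)+\beta_t\cdot(\tilde w_t-z_t)+\lambda_t\cdot(\rho'-\tilde c_t)\big]\ge\Phi(u')-e'.$$

**Step 3: Summation.** Let $\bar w$ and $\bar z$ be the averages of $\tilde w_t$ and $z_t$ over $t\le n$. Telescoping the squared distances of $\beta_t$ to any point of the $\ell_1$ ball, and of $\lambda_t$ to $0$, gives
$$\sum_{t\le n}\beta_t\cdot(\tilde w_t-z_t)\le-n\|\bar w-\bar z\|+\frac{\sqrt H(1+KM^2)}2,\qquad\sum_{t\le n}\lambda_t\cdot(\rho'-\tilde c_t)\le\frac{\sqrt H\,d}2.$$
By concavity and the Lipschitz property,
$$\Phi(u')-e'-R/n\le\mathbb E\big[\Phi(\bar z)-\|\bar w-\bar z\|\big]\le\Phi(\mathbb E\bar w)\le\Phi(\bar S_n)+e'.\qquad∎$$

## C Equilibrium Analysis

**Lemma 8 (Messages Are Accurate).** *Let $\delta=0$ under exact knowledge and $\delta=1/H$ under $\varepsilon$-knowledge. In every equilibrium and for every $i$,*
$$\Pr(\|\nu_i-\sigma_i^*\|>5\tau)\le11\delta,\qquad\Pr(\|b_i-\sigma_i^*\|>11\tau)\le22\delta\sqrt H.$$

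*Proof.* **Step 1: Surveys.** In her survey branch, agent $i$'s choice between the two rounds has optimal value $\mu_i\sigma_i^*(y)/M$, in her original units. The alternative has value $\mu_i\zeta/M$. Integrating over $\zeta$, her optimal payoff in this branch is
$$\text{const}-\frac{\mu_i}{2M^2|Y|}\sum_{y\in Y}\big(\sigma_i(y)-\sigma_i^*(y)\big)^2.$$
Her survey is used in only one other branch, where she receives nothing. She can therefore change it and behave elsewhere as before, with no other effect on her payoff. So $\sigma_i$ is almost surely a point of $Z^Y$ nearest to $\sigma_i^*$. In particular, $\|\sigma_i-\sigma_i^*\|\le\tau$.

**Step 2: References.** The peer $j=\pi(i)$ knows some $\hat\sigma_i\in Z^Y$ with $\Pr(\|\hat\sigma_i-\sigma_i^*\|>\tau)\le\delta$. Under exact knowledge, take $\sigma_i^*$.

Under $\varepsilon$-knowledge, take $\mathbb E\max\{\hat v/\hat\mu,y\}$ rounded to $Y$, where $\hat v\sim\hat{\mathcal V}_i$ and $\hat\mu=\max\{\mathbb E\hat v,1/M\}$. When the estimate is accurate, the two normalized distributions are within Wasserstein distance $2M^2\varepsilon$. Discounting and rounding add at most $2M/H$.

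Let $E$ be the event $\|\nu_i-\hat\sigma_i\|>4\tau$, which $j$ observes. On $E$, let her send $\hat\sigma_i$ instead and be truthful in the main branch. When $\hat\sigma_i$ is within $\tau$ of $\sigma_i^*$, the new reference wins the prize and the old one does not.

The deviation changes no claim and does not change $h_j$. So $h_jS_j^\gamma$ is unchanged. By (1), it costs her at most $2\Delta$ in the main branch, however the others react. Her remaining branches are unaffected. Equilibrium therefore requires
$$4\Delta(\Pr E-\delta)-16\Delta\delta-2\Delta\Pr E\le0.$$
Thus $\Pr E\le10\delta$, which proves the first bound.

**Step 3: Claims.** Let $E'$ be the event $\|b_i-\sigma_i^*\|>11\tau$. On $E'$, let agent $i$ claim a point of $Z^Y$ nearest to $\sigma_i^*$ instead. If the reference is within $5\tau$ of $\sigma_i^*$, the new claim passes and the old one fails. A failing claim earns nothing in the main branch or in her claim branch. Hence
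$$4\Delta(\Pr E'-11\delta)-11\delta MH\le0.$$
Since $\Delta\ge M\sqrt H$, we get $\Pr E'\le22\delta\sqrt H$. ∎

**Lemma 9 (Shares Are Delivered).** *In every equilibrium,*
$$\mathfrak R^\Phi/T\le\mathbb E\big[\mathrm{OPT}-\Phi\big((h_i\bar S_{H,i})_i\big)\big]+9K\Delta/H+3pM.$$

*Proof.* Fix $i$ and work in the main branch. Condition on the instance and all round-0 information. Let $U_\ell$ be her expected undiscounted sum of $w_{t,i}\mathbf 1[i_t=i]$ in block $\ell$. Put
$$\delta_\ell=h_iH\bar S_{H,i}+\Delta-U_\ell.$$
By Lemma 1, $\delta_\ell\ge0$, and the corresponding deficit of every prefix is also nonnegative. The full block has weight at least $1/4$ in the discounted sum. So her payoff in block $\ell$, discounted from its start, is at most $h_iS_i^\gamma+\Delta-\delta_\ell/4$.

Switching to truthful reports from block $\ell$ onward earns at least $h_iS_i^\gamma-\Delta$ in each remaining block. Write $\Gamma=\gamma_i^H$ and $y_\ell=\mathbb E[\delta_\ell\mid\text{her signal}]-8\Delta$. Since the switch is unprofitable,
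$$V_\ell:=\sum_{\ell'\ge\ell}\Gamma^{\ell'-\ell}y_{\ell'}\le0\quad\text{for every }\ell.$$
Therefore $\sum_\ell y_\ell=V_1+(1-\Gamma)\sum_{\ell\ge2}V_\ell\le0$. This gives $\sum_\ell\mathbb E\delta_\ell\le8N\Delta$.

Her average utility is
$$\hat u_i:=\frac1T\sum_\ell U_\ell=h_i\bar S_{H,i}+\frac\Delta H-\frac1T\sum_\ell\delta_\ell.$$
Hence $\mathbb E|\hat u_i-h_i\bar S_{H,i}|\le9\Delta/H$. The other branches contribute $\|u(I)-\mathbb E[\hat u\mid I]\|\le3pM$. Concavity and the Lipschitz property finish the proof. ∎

**Lemma 10 (Existence).** *Under complete information and with $\tau=0$, Algorithm 2 and its variant in A.2 have a PBE with truthful round-0 messages.*

*Proof.* After the main branch is announced, the sealed messages are irrelevant to payoffs and the algorithm's state is public. Each round is a game with finitely many reports and independent private ranks.

Given the continuation payoffs, agent $i$'s behavior matters only through the numbers $\Pr(r_i=r)$ and $\mathbb E[w_i\mathbf 1[r_i=r]]$, for $r\in[H]$. These range over a compact convex set, and each payoff is continuous and linear in the agent's own vector. Kakutani's theorem gives a stage equilibrium.

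The equilibrium correspondence has closed graph in the payoff tables. So the Kuratowski–Ryll-Nardzewski theorem gives a measurable selection. Backward induction yields continuation equilibria that depend only on public information. In survey branches, let agents choose optimally.

Now let all round-0 messages be truthful, and consider a deviation by agent $j$. Her survey is already optimal and affects none of her other payoffs. A false claim gives her zero in the main branch and in her claim branch, and cannot help elsewhere.

Suppose her claim is true and some reference is false. She loses at least $4\Delta$ in prizes. She gains at most $2\Delta$ in the main branch, by (1), since her equilibrium continuation is at least as good as being truthful.

If her claim and references are all true, the main-branch announcement is unchanged and she is already best responding. ∎

## D Proof of Theorem 7

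**Part 1.** Agent 2 always has value $1/2$. Agent 1 has value $1$ (high) with probability $1/3$, and $1/4$ (low) otherwise. Both means are $1/2$, so $w_{t,1}\in\{2,\frac12\}$ and $w_{t,2}=1$.

Let $y_t=\mathbf 1[w_{t,1}=2]$ and $x_t=\mathbf 1[i_t=1]$. Serving agent 1 exactly when $y_t=1$ gives $u=(2/3,2/3)$. All three objectives have optimum $2/3$ per round and are at most $(u_1+u_2)/2$. So each regret is at least
$$\tfrac12\,\mathbb E\sum_t\big(\max\{w_{t,1},1\}-w_{t,i_t}\big)\ge\tfrac14\sum_t\mathbb E|x_t-y_t|.$$

Put $e_t=w_{t,1}x_t-2y_t$, so that $|e_t|\le2|x_t-y_t|$. With $\gamma=1-1/H$, let $E_t=\sum_{s\ge t}\gamma^{s-t}e_s$.

When her round-$t$ value is low, agent 1 can act from then on as if it had been high. She then receives the high type's expected payoff from round $t$ onward, less at most $3/2$. This is unprofitable, so
$$2+\mathbb E[E_t\mid y_t=1]-\mathbb E[E_t\mid y_t=0]\le3/2.$$
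Equivalently, $\mathbb E[(y_t-\frac13)E_t]\le-1/9$. Sum over $t$ and put $Z_s=\sum_{t\le s}\gamma^{s-t}(y_t-\frac13)$. This gives
$$T/9\le\sum_s\mathbb E|e_sZ_s|.$$

Let $z=\sqrt{H\log(9H)}$. We have $|Z_s|\le H$, and Hoeffding's inequality gives $\Pr(|Z_s|>z)\le2/(9H)^2$. Hence
$$\mathbb E|e_sZ_s|\le2z\,\mathbb E|x_s-y_s|+1/18.$$
Thus $\sum_s\mathbb E|x_s-y_s|\ge T/(36z)$, and the regret is at least $T/(144z)$.

**Part 2.** Agent 2 always has value $1/2$. Agent 1 has values $(1\pm s)/2$ with equal probability. The parameter $s$ is $s_0=1/2$ or $s_1=1/2+\varepsilon$, with equal probability, and only agent 1 knows it. Agent 2's estimate is the distribution for $s_0$, so $\varepsilon$-knowledge holds.

Every feasible vector satisfies $u_1/(1+s)+u_2\le1$. The max-min optimum is $(1+s)/(2+s)$, attained by serving agent 1 only at high values. Let $r_0$ and $r_1$ be the per-round regrets in the two instances.

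In instance $s_0$, let $a$ and $b$ be the expected fractions of rounds in which agent 1 is served with a high and a low value. Then
$$a+b\le\tfrac25+r_0,\qquad\tfrac32a+\tfrac12b\ge\tfrac35-r_0.$$
So $a\ge\frac25-\frac32r_0$.

In instance $s_1$, agent 1 can imitate type $s_0$, matching high values with high values. Hence $u_1\ge(1+s_1)a$, and so $u_2\le1-a$. Therefore
$$r_1\ge a-\frac1{2+s_1}\ge\frac{2\varepsilon}{15}-\frac32r_0.$$
It follows that $(r_0+r_1)/2\ge2\varepsilon/45\ge\varepsilon/23$.

**Part 3.** Take constant values $(1,\frac12)$ in one instance and $(\frac12,1)$ in the other, with the same discount factors. The two games differ only by rescaling utilities, so they have the same equilibrium allocations. For any such allocation, the two welfares sum to at most $3T/2$. The two optima sum to $2T$. One of the regrets is therefore at least $T/4$. ∎
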